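\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\title{Quasineutral limit and persistent oscillations for Korteweg type fluids:\\ an elementary proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{u^{\lambda}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\HP}{\mathbf{H}^{\bot}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

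\begin{document}
\maketitle

\begin{abstract}
We consider the quasineutral limit of weak solutions of the Navier--Stokes--Poisson--Korteweg system in $\R^3$ with general initial data. A theorem of Donatelli and Marcati states that the density tends to $1$ and that the momentum converges strongly to a solution of the incompressible Navier--Stokes equations. This theorem cannot be proved at full strength, because three of its assertions are false: the strong convergence to zero of the gradient part of the momentum, the almost everywhere convergence of the momentum, and one endpoint in the convergence of the density. We disprove them with smooth solutions. We prove all the other assertions, including the limit equation, by a short argument that needs neither dispersive estimates nor compensated compactness. The two false assertions on the momentum become true once an explicit plasma oscillation is subtracted, and the assertion on the density is true for every time exponent below the endpoint.
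\end{abstract}

\tableofcontents

\section{Introduction and plan of the paper}
\subsection{Introduction}

A viscous electron fluid with internal capillarity \cite{DS85}, moving in a fixed background of ions of density one, is described in $\R^3$ by the system
\begin{equation}\label{sys}
\begin{aligned}
\partial_t\rho+\dive(\rho\ul)&=0,\\
\partial_t(\rho\ul)+\dive(\rho\ul\otimes\ul)+\nabla\rho^\gamma&=2\nu\dive(\rho D(\ul))+\rho\nabla\Phi+\rho\nabla\Delta\rho,\\
\la^2\Delta\Phi&=\rho-1 .
\end{aligned}
\end{equation}
Here $\rho$ is the density, $\ul$ the velocity, $\Phi$ the electrostatic potential, and $D(u)=(\nabla u+\nabla u^T)/2$. The small parameter $\la$ is the scaled Debye length. As $\la\to0$ the Poisson equation forces $\rho\to1$, and one expects an incompressible flow. For ill prepared data this flow is accompanied by plasma oscillations of time frequency $1/\la$.

These oscillations were analysed for the Vlasov--Poisson system by Grenier \cite{G96} and Masmoudi \cite{M01}. For the Navier--Stokes--Poisson system with general data, Wang and Jiang \cite{WJ06} treated the combined quasineutral and inviscid limit, and Ju, Li and Li \cite{JLL09} treated smooth solutions. Donatelli and Marcati \cite{DM12} studied weak solutions by means of defect measures, and in the smooth case they derived a linear equation for the amplitude of the oscillations. With capillarity, strong solutions are considered in \cite{LY15}, and a periodic model with thermalized electrons in \cite{BDD05}.

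The limit of weak solutions of \eqref{sys} with general data is the subject of \cite{DM14}. The argument there combines Strichartz estimates for a Klein--Gordon equation and for a beam equation with a div-curl lemma, in order to show that the oscillations disperse. We know of no other proof of that theorem.

In fact the oscillations do not disperse. The inviscid linearization of \eqref{sys} has the dispersion relation
\begin{equation}\label{disp}
\omega(\xi)^2=\la^{-2}+\gamma|\xi|^2+|\xi|^4,
\end{equation}
so waves of bounded wave number travel with speed $O(\la)$. We show that, as a result, the theorem of \cite{DM14} is false as stated. We also show that its true part, which includes the incompressible limit equation, has an elementary proof.

The proof rests on three observations. Write $m=\rho\ul$ and $E=\la\nabla\Phi$, and let $\HP$ be the projection on gradients.
\begin{enumerate}
\item The times at which $\|\rho-1\|_{L^\infty}>1/2$ form a set of vanishing measure, and the energy bound allows us to discard them. At all other times there is no vacuum and the velocity is controlled in $H^1$.
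\item The singular part of the system is the rotation of $\HP m+iE$ by the scalar $e^{-it/\la}$. Once this factor is removed, the time derivative is bounded and compactness follows.
\item The convective and electric stresses have opposite signs. If $\zeta=w+iy$ rotates, then $w\otimes w-y\otimes y=\re(\zeta\otimes\zeta)$ has time average zero. So the oscillations need not vanish in order to disappear from the limit equation.
\end{enumerate}

The second step is the filtering method of Schochet \cite{S94}, used for plasmas in \cite{G96}. The cancellation in the third step is known from \cite{G96,M01,WJ06,JLL09}. Our amplitude equation is the one obtained for smooth solutions without capillarity in \cite[Main Theorem 2]{DM12}. The a priori estimate is the entropy inequality of Bresch, Desjardins and Lin \cite{BDL03}, with the electric term as in \cite{DM14}. What we add is the first step, which makes this classical scheme work for weak solutions with vacuum, and the counterexamples.

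Section 2 contains the definitions and the two main theorems. Section 3 fixes the notation and proves a compactness lemma. The uniform estimates are in Section 4, and the density and the vacuum are treated in Section 5. Section 6 deals with the momentum and the electric field together, and Section 7 completes the proof of convergence. The counterexamples are constructed in Section 8, which the convergence proof does not use.

\section{Statement of the problem and Main Results}

We fix $T>0$, $\nu>0$ and $\gamma>1$, and let $\la\in(0,1]$ tend to zero along a sequence. All the unknowns depend on $\la$, but we display this only for $\ul$. Set
\[
r=\rho-1,\quad \sigma=\frac r\la,\quad E=\la\nabla\Phi,\quad \Lambda=\sqrt\rho\,\ul,\quad m=\sqrt\rho\,\Lambda,\quad S=\sqrt\rho\,D(\ul).
\]
The Poisson equation then reads $\dive E=\sigma$. The energy is
\[
\En=\int_{\R^3}\Big(\frac{|\Lambda|^2}2+\pi+\frac{|\nabla\rho|^2}2+\frac{|E|^2}2\Big)dx,\qquad \pi=\frac{\rho^\gamma-1-\gamma r}{\gamma-1}.
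\]
The initial data $\rho_0\ge0$, $m_0=\sqrt{\rho_0}\Lambda_0$, $E_0=\la\nabla\Phi_0$ satisfy
\begin{equation}\tag{ID}\label{ID}
\la\dive E_0=\rho_0-1,\qquad \sup_\la\big(\En_0+\|\nabla\sqrt{\rho_0}\|_{L^2}^2\big)<\infty .
\end{equation}

Two weak forms of the momentum equation are in use. One is the distributional form, as in \cite{AS19}. The other, introduced in \cite{BDL03}, has test functions $\rho\varphi$. Both appear in \cite{DM14}. We cover both by multiplying the equation by $\rho^a$, with $a=0$ or $a=1$. On a first reading one may take $a=0$.

\begin{definition}\label{def}
Let $a\in\{0,1\}$. We call $(\rho,\ul,\Phi)$ a weak solution of \eqref{sys} if $\rho\geq0$, $\nabla\sqrt\rho\in L^\infty_tL^2_x$, and the following hold.
\begin{itemize}
\item[(a)] The energy-entropy inequality holds with a constant $C_*$ independent of $\la$:
\begin{equation}\label{EE}
\esssup_{(0,T)}\En+\int_0^T\!\big(\|S\|_{L^2}^2+\|\Delta\rho\|_{L^2}^2+\|\sigma\|_{L^2}^2\big)dt\le C_*\big(\En_0+\|\nabla\sqrt{\rho_0}\|_{L^2}^2\big).
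\end{equation}
\item[(b)] The relation $S=\sqrt\rho\,D(\ul)$ holds in the sense that
\[
D(m)=\sqrt\rho\,S+\Lambda\otimes\nabla\sqrt\rho+\nabla\sqrt\rho\otimes\Lambda\quad\text{in }\mathcal D'.
\]
\item[(c)] The Poisson equation holds. The equations $\partial_t\rho+\dive m=0$ and
\begin{equation}\label{mom}
\begin{aligned}
\partial_t(\rho^am)={}&-\dive(\rho^a\Lambda\otimes\Lambda)-a\rho\Lambda\tr S-\tfrac{\gamma}{\gamma+a}\nabla(\rho^{\gamma+a}-1)\\
&+2\nu\dive(\rho^{a+1/2}S)-2\nu a\sqrt\rho\,S\nabla\rho+\rho^{1+a}\nabla\Phi\\
&+\nabla(\rho^{1+a}\Delta\rho)-(1+a)\rho^a\Delta\rho\,\nabla\rho
\end{aligned}
\end{equation}
hold in $\mathcal D'([0,T)\times\R^3)$, with initial values $\rho_0$ and $\rho_0^am_0$.
\end{itemize}
\end{definition}

Like Leray's energy inequality, \eqref{EE} is part of the notion of solution, and we do not claim that it follows from (b) and (c). This is also its status in \cite[Section 4]{DM14}, where it is computed on smooth approximations. We derive it for regular solutions in Proposition \ref{pBD}.

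\begin{Main}\label{M1}
Let $(\rho,\ul,\Phi)$ be a sequence of weak solutions whose data satisfy \eqref{ID}. There are a subsequence, a real field $u=\HH u$ and a complex field $z=\HP z$, both in $L^\infty_tL^2_x\cap L^2_tH^1_x$, such that the following hold.
\begin{itemize}
\item[\bf(i)] For $0\le s<1$, $\rho-1\to0$ in $C([0,T];H^s(\R^3))$, and hence in $L^\infty_tL^k_2$ with $k=\min(\gamma,2)$. For $0<s<1$, $\rho-1$ is bounded in $L^{2/s}_tH^{1+s}_x$ and tends to $0$ in $L^q_tH^{1+s}_x$ for every $q<2/s$.
\item[\bf(ii)] $\HP m+iE-e^{-it/\la}z\to0$ strongly in $L^q_tL^2_{loc}$ for every $q<8$. In particular $\HP m\rightharpoonup0$ weakly in $L^2_tL^2_x$.
\item[\bf(iii)] $\HH m\to u$ strongly in $L^q_tL^2_{loc}$ for every $q<8$.
\item[\bf(iv)] $m-\re(e^{-it/\la}z)\to u$ almost everywhere.
\item[\bf(v)] In $\mathcal D'([0,T)\times\R^3)$,
\begin{align}
\HH\big(\partial_tu-\nu\Delta u+(u\cdot\nabla)u\big)&=0,\label{NS}\\
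\HP\big(\partial_tz-\nu\Delta z+(u\cdot\nabla)z\big)&=0.\label{amp}
\end{align}
The initial values $u_0$ and $z_0$ are the weak $L^2$ limits of $\HH\Lambda_0$ and $\HP\Lambda_0+iE_0$.
\item[\bf(vi)] If $z\ne0$, in particular if $z_0\ne0$, then no further subsequence of $\HP m$ tends to $0$ in $L^1_{loc}((0,T)\times\R^3)$, and no further subsequence of $m$ converges almost everywhere.
\end{itemize}
\end{Main}

The Main Theorem of \cite{DM14} has five items, numbered in the same way. Its items (iii) and (v) are contained in ours. (Its viscosity is $\mu=2\nu$, and the limit equation printed there is \eqref{NS} with $\nu=1$.) Its item (i) is contained in ours, except that it claims strong convergence in $L^{2/s}_tH^{1+s}_{loc}$. Its item (ii) claims that $\HP m\to0$ strongly in $L^q_tL^p_x$ for certain $2<q\le9/4$ and $3/2<p<2$. Its item (iv) claims that $m\to u$ almost everywhere. These three claims are false.

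\begin{Main}\label{M2}
Let $\chi\in C_c^\infty(\R^3)$ be real and nonzero, and let $\psi=\chi(x)\cos(x_1/\sqrt\la)$. For small $\e>0$, independent of $\la$, each of the families of data
\begin{align*}
\mathrm{(A)}&\quad \rho_0=1,\quad m_0=\e\nabla\chi,\quad \Phi_0=0,\\
\mathrm{(B)}&\quad \rho_0=1+\e\la^{3/2}\Delta\psi,\quad m_0=0,\quad \Phi_0=\e\la^{-1/2}\psi
\end{align*}
satisfies \eqref{ID} and gives global regular solutions with $1/2\le\rho\le3/2$. These are weak solutions for both $a=0$ and $a=1$.
\begin{itemize}
\item[\bf(i)] For \textup{(A)}, no subsequence of $\HP m$ tends to $0$ in $L^1_{loc}((0,T)\times\R^3)$, and no subsequence of $m$ converges almost everywhere.
\item[\bf(ii)] For \textup{(B)}, there is a ball $B$ such that, for every $0<s<1$,
\[
\liminf_{\la\to0}\|\rho-1\|_{L^{2/s}(0,T;H^{1+s}(B))}>0 .
\]
\end{itemize}
\end{Main}

\begin{remark}
We refer throughout to the arXiv version of \cite{DM14}. In its Section 6.2 the Klein--Gordon equation is produced by adding $\la^{-1}\nabla\sigma$ to both sides of the momentum equation. In the proof of its Theorem 6.1, the copy on the right hand side is then estimated as $\la^{-1}\nabla(\rho-1)=\nabla\sigma$, so a factor $1/\la$ is lost. The claim $E\otimes E\rightharpoonup0$ in its Section 7 also fails: by Main Theorem \ref{M1}(ii) the limit is $\frac12\re(z\otimes\bar z)$.
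\end{remark}

\section{Notations and Mathematical tools}
\subsection{Notations}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $L^q_tX$ for $L^q(0,T;X)$. The notation $F\lesssim G$ means $F\le CG$ with $C$ independent of $\la$ and $t$. The projections $\HP=\nabla\Delta^{-1}\dive$ and $\HH=I-\HP$ are bounded on every $H^s(\R^3)$. The Orlicz space $L^k_2$ consists of the functions $f$ with $f1_{|f|\le1/2}\in L^2$ and $f1_{|f|>1/2}\in L^k$. For $k\le2$ it contains $L^2$ continuously.

\subsection{Mathematical tools}

We use the embedding $L^1(\R^3)\subset H^{-2}(\R^3)$ and the inequalities of Agmon and Korn,
\begin{equation}\label{AK}
\|f\|_\infty^2\lesssim\|\nabla f\|_2\|\Delta f\|_2\quad(f\in H^2),\qquad \|\nabla v\|_2^2\le2\|D(v)\|_2^2\quad(v\in L^2).
\end{equation}
On $\R^3$ the second is immediate from Plancherel's theorem. We also need a variant of the Aubin--Lions lemma.

\begin{lemma}\label{AL}
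Let $Y^\la$ be a bounded sequence in $W^{1,1}(0,T;H^{-3})$. Suppose that $Y^\la-\widetilde Y^\la\to0$ in $L^2_tL^2_x$, where $\widetilde Y^\la$ is bounded in $L^2_tH^1_x$. Then a subsequence of $Y^\la$ converges in $L^2_tL^2_{loc}$.
\end{lemma}

\begin{proof}
Let $j_\e$ be a mollifier in space and $B$ a ball. For fixed $\e$, the sequence $j_\e*Y^\la$ is bounded in $W^{1,1}(0,T;H^3)$, hence in $W^{1,1}\cap L^\infty$ of the cylinder $(0,T)\times B$. By Rellich's theorem it is precompact in $L^1$ of the cylinder, and therefore in $L^2$. Comparison with $\widetilde Y^\la$ gives
\[
\limsup_{\la\to0}\|Y^\la-j_\e*Y^\la\|_{L^2_tL^2_x}\le C\e .
\]
So $Y^\la$ is totally bounded in $L^2((0,T)\times B)$. A diagonal argument over the balls concludes the proof.
\end{proof}

\section{Uniform estimates}

We call a solution \emph{regular} if $\rho$ is bounded above and away from zero, and $(m,E,r,\nabla r)$ belongs to $C([0,T];H^4)\cap L^2_tH^5_x$. This justifies the integrations by parts below.

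\begin{proposition}\label{pBD}
Regular solutions of \eqref{sys} satisfy \eqref{EE}, with $C_*$ depending only on $\nu$.
\end{proposition}

\begin{proof}
Multiplying the momentum equation by $\ul$ gives $\En'+2\nu\|S\|_2^2=0$. Now let $\ell=\log\rho$ and $D_t=\partial_t+\ul\cdot\nabla$, so that $D_t\ell=-\dive\ul$. The continuity equation and the identity $\rho\nabla^2\ell=\nabla^2\rho-\rho\nabla\ell\otimes\nabla\ell$ give
\begin{align*}
\frac d{dt}\int\ul\cdot\nabla\rho&=\int D_t\ul\cdot\nabla\rho+\int\rho\,\partial_i\ul_j\,\partial_j\ul_i,\\
\frac d{dt}\int\frac{\rho|\nabla\ell|^2}2&=\int\rho D(\ul):\nabla^2\ell .
\end{align*}
Multiplying the momentum equation by $\nabla\ell$ gives
\[
\int D_t\ul\cdot\nabla\rho=-\gamma\int\rho^{\gamma-2}|\nabla\rho|^2-2\nu\int\rho D(\ul):\nabla^2\ell-\|\sigma\|_2^2-\|\Delta\rho\|_2^2 .
\]
Since $\partial_i\ul_j\partial_j\ul_i\le|D(\ul)|^2$, the quantity
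\[
\mathcal B=\int\big(\ul\cdot\nabla\rho+\nu\rho|\nabla\ell|^2\big)=\int\big(2\Lambda\cdot\nabla\sqrt\rho+4\nu|\nabla\sqrt\rho|^2\big)
\]
satisfies $\mathcal B'+\|\sigma\|_2^2+\|\Delta\rho\|_2^2\le\|S\|_2^2$. Integrate in time, and use the energy identity and $\mathcal B\ge-\|\Lambda\|_2^2/(4\nu)$.
\end{proof}

\subsection{Consequences of the uniform estimate}

Consider now a sequence of weak solutions as in Main Theorem \ref{M1}. Since $r=\la\dive E$, Plancherel's theorem gives
\begin{equation}\label{rL2}
\|r\|_2^2\le\la\|E\|_2\|\nabla r\|_2\lesssim\la ,
\end{equation}
and the same holds for $r_0=\rho_0-1$. Since $E$ is a gradient, $\|\nabla E\|_2=\|\sigma\|_2$. Hence \eqref{EE} shows that
\begin{equation}\label{bounds}
r\text{ is bounded in }L^\infty_tH^1_x\cap L^2_tH^2_x,\qquad E\text{ is bounded in }L^\infty_tL^2_x\cap L^2_tH^1_x .
\end{equation}
Moreover $\int_0^T\|\nabla r\|_2^2\,dt\le\la\int_0^T\|\sigma\|_2\|\Delta r\|_2\,dt\lesssim\la$.

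Put $h(t)=\|r(t)\|_\infty$. By \eqref{AK}, $h$ is bounded in $L^4(0,T)$, and
\[
\int_0^Th^3dt\lesssim\Big(\int_0^T\|\nabla r\|_2^6\,dt\Big)^{1/4}\Big(\int_0^T\|\Delta r\|_2^2\,dt\Big)^{3/4}\lesssim\la^{1/4}.
\]
Therefore
\begin{equation}\label{delta}
\delta:=h+h^{3/2}+\|r\|_{H^1}\longrightarrow0\quad\text{in }L^2(0,T).
\end{equation}
Finally $\|m\|_2\le(1+h)^{1/2}\|\Lambda\|_2$, so
\begin{equation}\label{m8}
m\text{ is bounded in }L^8_tL^2_x .
\end{equation}

\section{Strong convergence of $\rho$ and removal of the vacuum}\label{sdens}

By \eqref{m8}, $\partial_tr=-\dive m\in L^2_tH^{-1}_x$, so $r\in C([0,T];H^{-1})$. Interpolation with \eqref{rL2} and \eqref{bounds} shows that $r\in C([0,T];H^s)$ for $0\le s<1$, with norm $O(\la^{(1-s)/2})$.

By \eqref{bounds}, $r$ is bounded in $L^{2/s}_tH^{1+s}_x$ for every $0<s\le1$. Given $s<1$ and $q<2/s$, choose $s'\in(s,1]$ with $q\le2/s'$. Interpolating between $L^{2/s'}_tH^{1+s'}_x$ and \eqref{rL2}, we obtain
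\begin{equation}\label{dens}
r\longrightarrow0\quad\text{in }L^q_tH^{1+s}_x .
\end{equation}

We now discard the times at which $\rho$ is not uniformly close to $1$. Define
\[
v(t)=\ul(t)\ \text{ if }h(t)\le1/2,\qquad v(t)=0\ \text{ if }h(t)>1/2 .
\]

\begin{lemma}\label{lv}
The field $v$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$. For $0\le j\le3/2$ and almost every $t$,
\begin{equation}\label{star}
\|\rho^j\Lambda-v\|_2\lesssim\delta,\qquad\|\rho^jS-D(v)\|_2\lesssim\delta\|S\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
If $h\le1/2$, then $1/\rho\in H^1_{loc}\cap L^\infty$. The product rule for $v=m/\rho$ and Definition \ref{def}(b) give $v=\rho^{-1/2}\Lambda$ and $D(v)=\rho^{-1/2}S$. The bounds on $v$ follow from \eqref{EE} and \eqref{AK}, and \eqref{star} follows from $|\rho^j-\rho^{-1/2}|\lesssim h$. If $h>1/2$, then $v=0$ and $\rho^j\le(3h)^{3/2}\lesssim\delta$.
\end{proof}

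\section{Convergence and Compactness of the momentum and the electric field}

\subsection{The reduced system}

Let $n=\rho^am=\rho^{a+1/2}\Lambda$. By \eqref{delta} and \eqref{star},
\begin{equation}\label{nmv}
n-v\to0\quad\text{and}\quad m-v\to0\quad\text{in }L^2_tL^2_x .
\end{equation}
We write $o(1)$ for any term that tends to $0$ in $L^1_tH^{-3}_x$.

\begin{lemma}\label{lred}
We have
\begin{equation}\label{red}
\partial_tn-\frac E\la=f+o(1),\qquad\partial_tE+\frac{\HP n}\la=a\HP(v\dive E)+o(1),
\end{equation}
where
\[
f=-\dive(v\otimes v)+E\dive E+2\nu\dive D(v)+a\,(E\dive E-v\dive v).
\]
\end{lemma}

\begin{proof}
Let $M=1+\|S\|_2+\|\Delta r\|_2+\|\sigma\|_2$. It is bounded in $L^2(0,T)$, so $\delta M\to0$ in $L^1(0,T)$. We claim that each of the norms listed below is $\lesssim\delta M$. By \eqref{star}, this holds for
\begin{gather*}
\|\rho^a\Lambda\otimes\Lambda-v\otimes v\|_1,\qquad\|\rho\Lambda\tr S-v\dive v\|_1,\\
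\|\rho^{a+1/2}S-D(v)\|_2,\qquad\|\sigma(m-v)\|_1 .
\end{gather*}
By the Cauchy--Schwarz inequality and $(1+h)\|r\|_{H^1}\lesssim\delta$, it holds for
\begin{gather*}
\|\sqrt\rho\,S\nabla\rho\|_1,\qquad\|\rho^a\Delta\rho\nabla\rho\|_1,\qquad\|r\sigma E\|_1,\\
\|(\rho^{1+a}-1)\Delta\rho\|_1,\qquad\|\Delta\rho\|_{H^{-2}} .
\end{gather*}
It also holds for $\|\rho^{\gamma+a}-1\|_{L^1+L^2}$. Indeed $|\rho^{\gamma+a}-1|\lesssim|r|$ where $\rho\le2$, while $\rho^\gamma\lesssim\pi$ and $\rho^a\le2h$ where $\rho>2$.

Insert these bounds in \eqref{mom}, together with the identity
\[
\rho^{1+a}\nabla\Phi=E/\la+(1+a)\sigma E+a\,r\sigma E .
\]
This gives the first equation.

The continuity equation says that $\dive(\la\partial_tE+m)=0$. Since $E$ is a gradient, and an $L^2$ field with zero divergence and curl vanishes, it follows that $\la\partial_tE+\HP m=0$, with $E(0)=E_0$. Substituting $m=n-a\la\sigma m$ gives the second equation.
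\end{proof}

\subsection{Compactness of the filtered fields}

Set
\[
U=\HH n,\qquad Z=e^{it/\la}(\HP n+iE),\qquad g=f+ia\,v\dive E .
\]
In these variables the singular terms of \eqref{red} cancel:
\begin{equation}\label{filt}
\partial_tU=\HH f+o(1),\qquad\partial_tZ=e^{it/\la}\HP g+o(1).
\end{equation}
By \eqref{bounds} and Lemma \ref{lv}, $f$ and $g$ are bounded in $L^2_tH^{-3}_x$. By \eqref{nmv}, the pair $(U,Z)$ differs from $(\HH v,\,e^{it/\la}(\HP v+iE))$ by a term that tends to $0$ in $L^2_tL^2_x$. The latter pair is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$. So Lemma \ref{AL} gives a subsequence along which
\begin{equation}\label{conv}
(U,Z)\longrightarrow(u,z)\quad\text{in }L^2_tL^2_{loc},
\end{equation}
where $u=\HH u$ and $z=\HP z$ belong to $L^\infty_tL^2_x\cap L^2_tH^1_x$.

The initial values converge too. By \eqref{rL2} and the $H^1$ bound, $r_0\to0$ in $L^2\cap L^3$. Hence $\rho_0^{a+1/2}-1\to0$ in $L^2$, and $n(0)-\Lambda_0\to0$ in $L^1$. Along a further subsequence $\Lambda_0$ and $E_0$ converge weakly in $L^2$, and then
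\begin{equation}\label{init}
(U(0),Z(0))\rightharpoonup(u_0,z_0)\quad\text{in }H^{-3}.
\end{equation}

\subsection{Averaging of the quadratic terms}

\begin{proposition}\label{pav}
Weakly in $L^2_tH^{-3}_x$,
\[
\HH f\rightharpoonup\HH\big(\nu\Delta u-(u\cdot\nabla)u\big),\qquad e^{it/\la}\HP g\rightharpoonup\HP\big(\nu\Delta z-(u\cdot\nabla)z\big).
\]
\end{proposition}

\begin{proof}
Write $\zeta=e^{-it/\la}z=w+iy$, with $w$ and $y$ real gradient fields. By \eqref{nmv} and \eqref{conv}, the differences $v-(u+w)$ and $E-y$ tend to $0$ in $L^2_tL^2_{loc}$. They are also bounded in $L^2_tH^1_x$.

The nonlinear terms of $f$ and $g$ are sums of products $A\,\partial_jB$. Suppose that $A$ and $B$ are bounded in $L^2_tH^1_x$ and that one of them tends to $0$ in $L^2_tL^2_{loc}$. Then $A\,\partial_jB$ and $e^{it/\la}A\,\partial_jB$ tend to $0$ in $\mathcal D'$, after an integration by parts if the small factor is $B$. We may therefore replace $v$ by $u+w$ and $E$ by $y$. All the terms are bounded in $L^2_tH^{-3}_x$, so their limits in $\mathcal D'$ are weak limits in that space and commute with $\HH$ and $\HP$.

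We have $y\dive y=\dive(y\otimes y)-\frac12\nabla|y|^2$ and $w\otimes w-y\otimes y=\re(\zeta\otimes\zeta)$. Hence $f$ is replaced by $f_0+f_1+f_2$, where $f_k$ has degree $k$ in $\zeta$:
\begin{align*}
f_0&=\nu\Delta u-\dive(u\otimes u),\\
f_1&=2\nu\Delta w-\dive(u\otimes w+w\otimes u)-a\,u\dive w,\\
f_2&=-\dive\re(\zeta\otimes\zeta)-a\re(\zeta\dive\zeta)-\tfrac12\nabla|y|^2 .
\end{align*}
Each term is a polynomial in $e^{\pm it/\la}$ whose coefficients do not depend on $\la$. By the Riemann--Lebesgue lemma only the constant term survives in the limit. There is no constant term in $f_1$, nor in $f_2$ apart from $\nabla|y|^2$, which $\HH$ annihilates. This proves the first limit.

The terms of $g$ of degree $0$ or $2$ in $\zeta$ contain only even powers of $e^{it/\la}$. After multiplication by $e^{it/\la}$ they tend weakly to $0$. The part of degree $1$ is
\[
2\nu\Delta w-\dive(u\otimes w+w\otimes u)-a\,u\dive\bar\zeta .
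\]
The constant term of $e^{it/\la}w$ is $z/2$, and that of $e^{it/\la}\bar\zeta$ is $0$. Hence
\[
e^{it/\la}g\rightharpoonup\nu\Delta z-\tfrac12\dive(u\otimes z+z\otimes u).
\]
The operator $\HP\dive$ takes the same value on a matrix field and on its transpose, and $\dive u=0$. This proves the second limit.
\end{proof}

\section{Proof of the Main Theorem \ref{M1}}

\begin{itemize}
\item[\bf(i)] This was proved in Section \ref{sdens}, up to \eqref{dens}.
\item[\bf(ii), (iii)] For $q=2$ these follow from \eqref{nmv} and \eqref{conv}. Interpolation with \eqref{m8} gives every $q<8$. The weak convergence of $\HP m$ follows from the Riemann--Lebesgue lemma.
\item[\bf(iv)] By (ii) and (iii) the convergence holds in $L^2_tL^2_{loc}$, hence almost everywhere along a further subsequence.
\item[\bf(v)] Pass to the limit in the weak form of \eqref{filt}, using \eqref{conv}, \eqref{init} and Proposition \ref{pav}.
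\item[\bf(vi)] If $z=0$, the weak form of \eqref{amp} gives $z_0=0$. By (ii), $e^{it/\la}\HP m\rightharpoonup z/2$. So if $\HP m\to0$ in $L^1_{loc}$ along a subsequence, then $z=0$. Now suppose that a subsequence of $m$ converges almost everywhere. Being bounded in $L^2_tL^2_x$, it converges in $L^1_{loc}$ to its weak limit $u$. By (iii), $\HP m\to0$ in $L^1_{loc}$, and again $z=0$.\qed
\end{itemize}

\begin{remark}
Thus the correctors in (ii) and (iv) can be dropped exactly when $z=0$. Suppose that $u\in L^p_tL^q_x$ with $2/p+3/q=1$ and $q\geq3$. Then $u\otimes z\in L^2_tL^2_x$, and \eqref{amp} can be tested with $\bar z$. This gives
\[
\|z(t)\|_2^2+2\nu\int_0^t\|\nabla z\|_2^2\,d\tau=\|z_0\|_2^2 ,
\]
so in this case $z=0$ if and only if $z_0=0$. We do not know whether $z_0=0$ implies $z=0$ without an extra assumption on $u$.
\end{remark}

\section{Proof of the Main Theorem \ref{M2}}

\subsection{Small solutions, uniformly in $\la$}

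We adapt the standard small data argument for Korteweg fluids \cite{DD01}. A Lyapunov function in Fourier variables is used for this purpose in \cite{CK18}, and norms on the Fourier side in \cite{KN25}. For $p=2$ and $p=\infty$, define
\[
[F]_p=\Big\|(1+\sqrt\la\,|\xi|)^4\,\|\widehat F(\cdot,\xi)\|_{L^p(0,\infty)}\Big\|_{L^1_\xi\cap L^2_\xi}.
\]
We consider real fields $V=(m,E,r,\nabla r)$ with $E=\HP E$ and $r=\la\dive E$, with the norm $\|V\|_X=[V]_\infty+[\nabla V]_2$. In $[V_0]_\infty$ the datum is viewed as constant in time.

\begin{lemma}\label{lex}
There is $\e_0>0$, depending only on $\nu$ and $\gamma$, with the following property. If $[V_0]_\infty\le\e_0$, then \eqref{sys} has a global regular solution with datum $V_0$, and it satisfies $\|V\|_X\lesssim[V_0]_\infty$ and $|r|\le1/2$.
\end{lemma}

\begin{proof}
For $|r|\le1/2$, system \eqref{sys} is equivalent to
\begin{equation}\label{lin}
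\partial_tE+\frac{\HP m}\la=0,\qquad\partial_tm-2\nu\dive D(m)-\frac E\la+\gamma\nabla r-\nabla\Delta r=\dive N,
\end{equation}
with
\begin{align*}
N=N(V)={}&-\frac{m\otimes m+\nu(m\otimes\nabla r+\nabla r\otimes m)}{1+r}+E\otimes E-\nabla r\otimes\nabla r\\
&+\Big(r\Delta r+\frac{|\nabla r|^2-|E|^2}2-(\gamma-1)\pi\Big)I .
\end{align*}

First regard $N$ as given. Then \eqref{lin} is a linear ODE for each $\xi\neq0$, and $\HH m$ solves a heat equation. Let $\omega\ge|\xi|^2$ be as in \eqref{disp}, and write $\widehat{\HP m}=b\,\xi/|\xi|$ and $\la\omega\widehat E=d\,\xi/|\xi|$. Then $|d|^2=|\widehat E|^2+(\gamma+|\xi|^2)|\widehat r|^2$, and
\[
d'=-\omega b,\qquad b'=\omega d-2\nu|\xi|^2b+G,\qquad|G|\le|\xi||\widehat N| .
\]
For $0<\eta\le1$ the function $L=|b|^2+|d|^2-\eta|\xi|^2\omega^{-1}\re(b\bar d)$ is comparable to $|b|^2+|d|^2$, and
\[
L'\le-|\xi|^2\big((4\nu-\eta)|b|^2+\eta|d|^2-2\nu\eta|b||d|\big)+C|G|\sqrt L .
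\]
If $\eta$ is small in terms of $\nu$, this gives $L'+c|\xi|^2L\le C|\widehat N|^2$. The function $|\widehat{\HH m}|^2$ satisfies the same inequality. Integrating in $t$, and then taking norms in $\xi$, we obtain
\begin{equation}\label{linest}
\|V\|_X\lesssim[V_0]_\infty+[N]_2 .
\end{equation}

The weight in $[\,\cdot\,]_p$ is submultiplicative. So the inequalities of Minkowski and Young give
\[
[F_1F_2]_p\lesssim[F_1]_\infty[F_2]_p,\qquad[F_1F_2]_2\lesssim[F_1]_\infty[\nabla F_2]_2 .
\]
For the second bound, only the $L^1_\xi$ norm of the factor $F_2$ is needed, and $|\xi|^{-1}$ is square integrable near $0$. Apart from $r\Delta r$, which is covered by the first bound, every term of $N$ has the form $A(r)V_iV_j$ with $A$ analytic near $0$. Expanding $A$ in a power series, we find that on a small ball of $X$
\[
[N(V)-N(\widetilde V)]_2\lesssim(\|V\|_X+\|\widetilde V\|_X)\|V-\widetilde V\|_X .
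\]
With \eqref{linest}, the contraction principle gives a solution with $\|V\|_X\lesssim[V_0]_\infty$. For small $\e_0$ we have $|r|\lesssim[r]_\infty$ and hence $|r|\le1/2$. The weight gives $V\in C([0,\infty);H^4)$ and $\nabla V\in L^2(0,\infty;H^4)$ for each $\la$, so the solution is regular.
\end{proof}

\subsection{The two counterexamples}

For (A), clearly $[V_0]_\infty\lesssim\e$. For (B) we have $E_0=\e\sqrt\la\,\nabla\psi$ and $r_0=\e\la^{3/2}\Delta\psi$, so $|\widehat V_0|\lesssim\e(1+\sqrt\la|\xi|)^3|\widehat\psi|$. Now $\widehat\psi$ is the average of the translates of $\widehat\chi$ by $\pm(\la^{-1/2},0,0)$, so again $[V_0]_\infty\lesssim\e$.

Fix $\e$ so small that Lemma \ref{lex} applies for every $\la\le1$. Condition \eqref{ID} holds, because $\|V_0\|_2\lesssim\e$ and $|r_0|\le1/2$. By Proposition \ref{pBD}, the solutions are weak solutions for both values of $a$.

\begin{itemize}
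\item[\bf(i)] For (A), every subsequence has a further subsequence as in Main Theorem \ref{M1}, with $z_0=\e\nabla\chi\ne0$. Item (vi) of that theorem applies.

\item[\bf(ii)] For (B), let $J(t)=\int r\psi\,dx$. Since $\la\|\nabla\psi\|_2^2\to\frac12\|\chi\|_2^2$, for small $\la$ we have
\[
|J(0)|=\e\la^{3/2}\|\nabla\psi\|_2^2\gtrsim\la^{1/2},\qquad|J'(t)|=\Big|\int m\cdot\nabla\psi\,dx\Big|\lesssim\la^{-1/2}.
\]
So there is $c>0$ such that $|J(t)|\ge c\la^{1/2}$ for $0\le t\le c\la$. Let $B$ be an open ball containing the support of $\chi$. The form of $\widehat\psi$ gives $\|\psi\|_{H^{-1-s}}\lesssim\la^{(1+s)/2}$. By duality,
\[
\|r(t)\|_{H^{1+s}(B)}\gtrsim\la^{-s/2}\qquad\text{for }0\le t\le c\la .
\]
Hence $\|r\|_{L^{2/s}(0,T;H^{1+s}(B))}\gtrsim\la^{-s/2}(c\la)^{s/2}=c^{s/2}$.\qed
\end{itemize}

\begin{remark}
The convergence in Main Theorem \ref{M1}(ii) cannot be made global in space. Translate the solutions of (A) by vectors $x_\la$ that go to infinity so fast that $m$ and $E$ tend to $0$ in $L^2_tL^2_{loc}$. Then $u=z=0$. The norms $\|\HP m\|_{L^q_tL^p_x}$ are unchanged by translation, and by Main Theorem \ref{M2}(i) they do not tend to $0$.
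\end{remark}

\begin{thebibliography}{99}

\bibitem{AS19} P.~Antonelli and S.~Spirito, \emph{Global existence of weak solutions to the Navier--Stokes--Korteweg equations}, arXiv:1903.02441.

\bibitem{BDD05} D.~Bresch, B.~Desjardins and B.~Ducomet, \emph{Quasi-neutral limit for a viscous capillary model of plasma}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{22} (2005).

\bibitem{BDL03} D.~Bresch, B.~Desjardins and C.-K.~Lin, \emph{On some compressible fluid models: Korteweg, lubrication, and shallow water systems}, Comm. Partial Differential Equations \textbf{28} (2003), no.~3--4.

\bibitem{CK18} N.~Chikami and T.~Kobayashi, \emph{Global well-posedness and time-decay estimates of the compressible Navier--Stokes--Korteweg system in critical Besov spaces}, arXiv:1812.10948.

\bibitem{DD01} R.~Danchin and B.~Desjardins, \emph{Existence of solutions for compressible fluid models of Korteweg type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18} (2001), 97--133.

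\bibitem{DM12} D.~Donatelli and P.~Marcati, \emph{Analysis of oscillations and defect measures for the quasineutral limit in plasma physics}, Arch. Ration. Mech. Anal. \textbf{206} (2012), 159--188; arXiv:1112.2556.

\bibitem{DM14} D.~Donatelli and P.~Marcati, \emph{Quasineutral limit, dispersion and oscillations for Korteweg type fluids}, arXiv:1408.5346 (2014); published in SIAM J. Math. Anal. \textbf{47} (2015).

\bibitem{DS85} J.~E.~Dunn and J.~Serrin, \emph{On the thermomechanics of interstitial working}, Arch. Rational Mech. Anal. \textbf{88} (1985), 95--133.

\bibitem{G96} E.~Grenier, \emph{Oscillations in quasineutral plasmas}, Comm. Partial Differential Equations \textbf{21} (1996), 363--394.

\bibitem{JLL09} Q.~Ju, F.~Li and H.~Li, \emph{The quasineutral limit of compressible Navier--Stokes--Poisson system with heat conductivity and general initial data}, J. Differential Equations \textbf{247} (2009), 203--224.

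\bibitem{KN25} T.~Kobayashi and R.~Nakasato, \emph{On the time-decay with the diffusion wave phenomenon of the solution to the compressible Navier--Stokes--Korteweg system in critical spaces}, arXiv:2505.24206.

\bibitem{LY15} Y.-P.~Li and W.-A.~Yong, \emph{Quasi-neutral limit in a 3D compressible Navier--Stokes--Poisson--Korteweg model}, IMA J. Appl. Math. \textbf{80} (2015).

\bibitem{M01} N.~Masmoudi, \emph{From Vlasov--Poisson system to the incompressible Euler system}, Comm. Partial Differential Equations \textbf{26} (2001), 1913--1928.

\bibitem{S94} S.~Schochet, \emph{Fast singular limits of hyperbolic PDEs}, J. Differential Equations \textbf{114} (1994), 476--512.

\bibitem{WJ06} S.~Wang and S.~Jiang, \emph{The convergence of the Navier--Stokes--Poisson system to the incompressible Euler equations}, Comm. Partial Differential Equations \textbf{31} (2006), 571--591.

\end{thebibliography}

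\end{document}
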